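\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{dsfont}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\1{\mathds{1}}
\newcommand\al{\alpha}
\newcommand\gam{\gamma}
\newcommand\del{\delta}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\sbt{\subset}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Ex{\mathbb{E}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

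\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newenvironment{enumerate-roman}
{\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\addtolength{\itemsep}{4pt}}
{\end{enumerate}}

\begin{document}

\title{Sets tiling simultaneously with finitely many lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when finitely many lattices of equal volume in $\R^d$ have a measurable common fundamental domain. This happens if and only if they have a common fundamental domain at all, and if and only if each commensurability class among them has one, which is a condition on a finite abelian group. In particular, any finitely many pairwise incommensurable lattices of equal volume, and any finitely many rotations of $\Z^2$, have a measurable common fundamental domain. For lattices of arbitrary volumes we find the largest measure of a set that packs with all of them. We also give three lattices in the plane for which a measurable common fundamental domain exists but cannot be bounded.
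\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Lam$ be a lattice in $\R^d$, that is, a discrete subgroup of full rank. A set $E \sbt \R^d$ is a \emph{fundamental domain} of $\Lam$ if it contains exactly one point from each coset of $\Lam$. A measurable set $E$ is said to \emph{tile} with $\Lam$ if
\begin{equation}
\label{eqTile}
\sum_{\lam \in \Lam} \1_E(x-\lam) = 1 \quad \text{a.e.}
\end{equation}
The measure of such a set equals the volume of $\Lam$, which we denote by $\vol \Lam$.

Steinhaus asked in the 1950s whether a single set can be a fundamental domain for all the rotations of $\Z^2$. Jackson and Mauldin \cite{JM02} proved that it can, by a construction which does not provide a measurable set. Measurability is a serious restriction in this problem. No bounded measurable set has the required property \cite{Cro82}, \cite{Bec89}, and for $d \geq 3$ no measurable set tiles with all the rotations of $\Z^d$ \cite{KW99}.

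\subsection{}
The finite version of the problem goes back to Kolountzakis \cite{Kol97}: given lattices $\Lam_1, \dots, \Lam_N$ of the same volume, do they have a common fundamental domain, and can it be measurable? He proved that there is a measurable set tiling with all of them if the sum of the dual lattices
\begin{equation}
\label{eqDirect}
\Lam_1^* + \Lam_2^* + \dots + \Lam_N^*
\end{equation}
is direct. For $N=2$ this assumption was removed by Han and Wang \cite{HW01}, who used their result to construct Gabor orthonormal bases. It was shown recently that for two lattices the set can even be bounded \cite{GK25}, \cite{Spy26}. For $N \geq 3$ some assumption is needed, since the three sublattices of index two in $\Z^2$ have no common fundamental domain. The corresponding question for three subgroups of an abelian group is studied in \cite{LS26}.

If the set is replaced by a function then a common tile always exists, and one asks how small its support can be \cite{KP22}, \cite{Lai26}. Etkind and Lev \cite{EL23} found the sharp answer for two lattices on the real line. They regarded the support as the edge set of a bipartite graph carrying a measure. For lattices of volume one and nonzero tiling levels, the support has measure at least one, and equality forces the support to tile with each of the lattices. So the extremal case of the problem for functions is again the problem of Kolountzakis.

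\subsection{}
The directness of the sum \eqref{eqDirect} is a strong assumption. It fails already for the rotations of $\Z^2$ by the angles $0$, $2\pi/3$ and $4\pi/3$. To our knowledge, no general result covers three or more lattices that satisfy algebraic relations of this kind. Two questions arise:

\begin{enumerate-roman}
\item Which finite families of lattices have a measurable common fundamental domain? Does every finite family of rotations of $\Z^2$ have one?
\item If a measurable common fundamental domain exists, can it be chosen bounded, as in the case of two lattices?
\end{enumerate-roman}

We answer the first question for all finite families, in every dimension. The only obstructions come from the finite groups attached to commensurable lattices, and no other relation among the lattices matters. The answer to the second question is negative in general.

\section{Results}

\subsection{}
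Two lattices are \emph{commensurable} if their intersection is a lattice. This is an equivalence relation, so a finite family of lattices splits into \emph{commensurability classes}. For such a class $C$ we put
\[
P(C) := \sum_{\Lam \in C} \Lam, \qquad Q(C) := \bigcap_{\Lam \in C} \Lam.
\]
Both are lattices, and $P(C)/Q(C)$ is a finite abelian group. A \emph{common transversal} of several subgroups of a group is a set that contains exactly one element from each coset of each of these subgroups. Our main result is the following.

\begin{thm}
\label{thmMain}
Let $\Lam_1, \dots, \Lam_N$ be lattices of the same volume in $\R^d$. The following conditions are equivalent:
\begin{enumerate-roman}
\item \label{m1} the lattices have a Lebesgue measurable common fundamental domain;
\item \label{m2} there is a measurable set which tiles with each of the lattices;
\item \label{m3} the lattices have a common fundamental domain, not necessarily measurable;
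\item \label{m4} for each commensurability class $C$, the subgroups $\Lam/Q(C)$, $\Lam \in C$, of the finite group $P(C)/Q(C)$ have a common transversal.
\end{enumerate-roman}
\end{thm}

Thus for finitely many lattices of equal volume, measurability is never an obstacle.

Condition \eqref{m4} can be checked by a finite computation. A condition of this kind is unavoidable. Indeed, a finite abelian group is a quotient of some $\Z^d$, and any subgroups of equal index in it lift to commensurable lattices of equal volume. So the problem for finite groups is a special case of the problem for lattices, and the theorem says that the general case reduces to it.

\subsection{}
Condition \eqref{m4} is trivial for a class consisting of one lattice. It also holds for a class of two lattices. In that case the finite group is the direct sum of two subgroups of equal order, and the graph of any bijection between them is a common transversal. Hence:

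\begin{cor}
\label{corPair}
Finitely many lattices of the same volume, no three of which are commensurable, have a measurable common fundamental domain.
\end{cor}

This contains both the theorem of Kolountzakis and the theorem of Han and Wang. It applies to any pairwise incommensurable lattices of equal volume. It also shows that three lattices of equal volume can fail to have a measurable common fundamental domain only if all three are commensurable.

Jackson and Mauldin \cite{JM02} proved that there is a set in the plane which meets every isometric copy of $\Z^2$ in exactly one point. So condition \eqref{m3} holds for any finite family of rotations of $\Z^2$, and we obtain the finite version of the measurable Steinhaus problem:

\begin{cor}
\label{corRot}
Any finitely many rotations of $\Z^2$ have a Lebesgue measurable common fundamental domain.
\end{cor}

\subsection{}
We will derive Theorem \ref{thmMain} from a result in which the volumes are arbitrary and multiplicities are allowed. We say that a measurable set $E$ \emph{packs with $\Lam$ at level $k$} if the sum in \eqref{eqTile} is at most $k$ a.e.

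Let $k_1, \dots, k_N$ be positive integers. For a commensurability class $C$, let $m(C)$ be the largest size of a subset of $P(C)$ which has at most $k_i$ points in each coset of $\Lam_i$, for every $\Lam_i \in C$. This number is again determined by a finite computation.

\begin{thm}
\label{thmPack}
Let $\Lam_1, \dots, \Lam_N$ be any lattices in $\R^d$. Among the measurable sets that pack with $\Lam_i$ at level $k_i$ for every $i$, there is one of largest measure. This measure is equal to
\begin{equation}
\label{eqMin}
\min_C \; m(C) \vol P(C),
\end{equation}
where $C$ goes through the commensurability classes.
\end{thm}

For pairwise incommensurable lattices the value \eqref{eqMin} is $\min_i k_i \vol \Lam_i$. In particular there is then a measurable set which tiles with a lattice of least volume in the family and packs with all the others. For two lattices this was proved in \cite{HW01}.

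\subsection{}
Our last result shows that the set in Theorem \ref{thmMain} cannot in general be bounded, even if the lattices are pairwise incommensurable. Fix an irrational number $\al$, and consider the following three lattices of volume two in the plane:
\begin{equation}
\label{eqThree}
\begin{gathered}
\Lam_1 = \Z(2,0) + \Z(0,1), \qquad \Lam_2 = \Z(1,0) + \Z(\al,2), \\
\Lam_3 = \Z(2,0) + \Z(1+\al,1).
\end{gathered}
\end{equation}

\begin{thm}
\label{thmUnb}
The lattices \eqref{eqThree} have a bounded common fundamental domain, and they also have a measurable one. However, every measurable set $E$ that tiles with all three of them satisfies $\int_E |x| \, dx = \infty$.
\end{thm}

\subsection{}
We comment on the method and on its sources. Following the point of view of \cite{EL23}, we regard a set as a collection of edges, now in a hypergraph. Its vertices are cosets of lattices, and the task is to find a measurable matching of the largest possible measure.

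When the sum \eqref{eqDirect} is direct, a partial solution can always be enlarged, and a greedy construction succeeds. When there are relations, the greedy construction may get stuck. We therefore keep the uncovered part evenly distributed along finitely many families of parallel subtori. Such a partial solution can be completed \emph{fractionally}, once a small proportion of it is given up. We round the fractional completion by means of the Pippenger--Spencer theorem \cite{PS89}, and obtain a much better partial solution which is close to the previous one. Iterating, we reach an exact solution in the limit.

The absorption of a small leftover into a randomly chosen reserve is an idea from design theory, see \cite{Kee14}. Making room by mixing in a little of a positive fractional solution is used in \cite{BKS21} for measurable matchings in graphs. The parity argument behind Theorem \ref{thmUnb} is of the type introduced by Laczkovich \cite{Lac88}.

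Section \ref{secPre} collects the facts that we quote. In Section \ref{secRed} we state a theorem on hypergraphs (Theorem \ref{thmHyp}) and deduce Theorems \ref{thmPack} and \ref{thmMain} from it. The fractional completion is constructed in Section \ref{secFrac}, and the rounding is carried out in Section \ref{secRound}. These are combined in Section \ref{secIter} to prove Theorem \ref{thmHyp}. Finally, Theorem \ref{thmUnb} is proved in Section \ref{secUnb}.

\section{Preliminaries. Notation.}
\label{secPre}

\subsection{}
If $P$ is a lattice, then the torus $T = \R^d/P$ carries the Lebesgue measure of total mass $\vol P$. For $t \in T$ and $x \in \R^d$ we write $t+x$ for the translate of $t$ by $x$. If a lattice $P'$ is not commensurable with $P$, then its image in $T$ is infinite.

For a closed subgroup $H \sbt T$ and a bounded Borel function $h$ on $T$, we let
\[
A_H h(t) := \int_H h(t+y) \, dy,
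\]
where $dy$ is the Haar probability measure on $H$. The operators $A_H$ are commuting idempotents. They preserve continuity and integrals, and do not increase the supremum norm. If $H$ is infinite, then it contains the image of some line $\R\theta \sbt \R^d$.

We write $\{s\}$ for the fractional part of a real number $s$, and $\supp \phi$ for the set where a function $\phi$ does not vanish.

\subsection{}
We will use Kronecker's theorem in the following form. Let $\gam_1, \dots, \gam_k \in \R^d$ be linearly independent over $\Z$, and let $O \sbt (\R/\Z)^k$ be a nonempty open set. Then the set of $\xi \in \R^d$ for which $(\xi \cdot \gam_1, \dots, \xi \cdot \gam_k) \in O$ meets every ball of a sufficiently large radius. (The points $(\xi \cdot \gam_1, \dots, \xi \cdot \gam_k)$ are dense in the torus, so finitely many translates of $O$ by such points cover it.)

We will also use Neumann's lemma \cite{Neu54}: a group is not a union of finitely many cosets of subgroups of infinite index.

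\subsection{}
A hypergraph is \emph{$n$-uniform} if each edge consists of $n$ vertices. A \emph{matching} is a set of pairwise disjoint edges. The next theorem is due to Pippenger and Spencer \cite{PS89}; for this form, which has no regularity assumption, see \cite{Kah96}.

\begin{thm}[\cite{PS89}, \cite{Kah96}]
\label{thmPS}
Given $n$ and $\eps>0$, there are $\al>0$ and $D_0$ with the following property. Let $D \geq D_0$. Suppose that in a finite $n$-uniform hypergraph each vertex lies in at most $D$ edges, and any two distinct vertices lie together in at most $\al D$ edges. Then the edges can be partitioned into at most $(1+\eps)D$ matchings.
\end{thm}

We need a standard consequence of this theorem. From now on a hypergraph may have repeated edges. Suppose that the edges have weights $w(e) \geq 0$. By the \emph{weight of a vertex}, or of a pair of distinct vertices, we mean the total weight of the edges that contain it.

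\begin{cor}
\label{corPS}
Given $n$ and $0<\eps<1$, there is $\al>0$ with the following property. Suppose that in a finite weighted $n$-uniform hypergraph each vertex has weight at most $1$, and each pair of vertices has weight at most $\al$. Then there is a random matching $\cM$ such that $\Prob(e \in \cM) \geq (1-\eps) w(e)$ for every edge $e$.
\end{cor}

\begin{proof}
Let $D$ be large. Replace each edge $e$ by $\lfloor D w(e) \rfloor$ copies, and add to each copy a new vertex of its own. Theorem \ref{thmPS}, applied with $n+1$ in place of $n$, partitions the copies into at most $(1+\eps)D$ matchings. Choose one of them uniformly at random. Each matching contains at most one copy of $e$, so a copy of $e$ is chosen with probability at least $\lfloor D w(e) \rfloor / ((1+\eps)D)$. For large $D$ this is at least $(1-\eps)w(e)$, for all the finitely many edges.
\end{proof}

\section{From lattices to hypergraphs: Reduction of the problem}
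\label{secRed}

Here we state a theorem on matchings in certain infinite hypergraphs, and show that it implies Theorems \ref{thmPack} and \ref{thmMain}.

\subsection{The hypergraph}
\label{subSet}
Let $T_c = \R^d/P_c$, $1 \leq c \leq r$, be tori. Let $V$ be a set of $n \geq 2$ indices, partitioned into nonempty sets $V_1, \dots, V_r$ of sizes $n_1, \dots, n_r$. For $v \in V_c$ we write $T_v := T_c$. The group $\R^d$ acts on $\prod_{v \in V} T_v$ by
\[
z + x := (z_v + x)_{v \in V}.
\]

Let $K$ be a closed subgroup of this product which is invariant under the action of $\R^d$. Let $X$ be a coset of $K$, and let $X_0$ be a countable dense subset of $X$. We put
\[
K_v := \{k \in K : k_v = 0\}, \qquad H_{vv'} := \{k_v : k \in K_{v'}\}.
\]
So $H_{vv'}$ is a closed subgroup of $T_v$. Our only assumption is that
\begin{equation}
\label{eqHyp}
H_{vv'} \text{ is infinite whenever } v \neq v'.
\end{equation}

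The \emph{vertices} of the hypergraph are the points of the disjoint union of $T_1, \dots, T_r$. The \emph{edges} are the elements of
\[
\cE := X_0 \times \R^d,
\]
and the vertices of the edge $e = (z,x)$ are the points $e_v := z_v + x \in T_v$, $v \in V$. We endow $\cE$ with the product of the counting measure and the Lebesgue measure.

\begin{definition}
A measurable set $W \sbt \cE$ is a \emph{packing} if the vertices $e_v$, where $e \in W$ and $v \in V$, are all distinct.
\end{definition}

A packing $W$ covers a subset of $T_c$ of measure $n_c \mes W$. Hence $\mes W \leq \kappa$, where
\begin{equation}
\label{eqKappa}
\kappa := \min_c \frac{\vol P_c}{n_c}.
\end{equation}

\begin{thm}
\label{thmHyp}
Under the assumption \eqref{eqHyp} there is a packing of measure $\kappa$.
\end{thm}

The proof is given in Sections \ref{secFrac}--\ref{secIter}.

\subsection{Clusters}
\label{subClu}
Let the lattices $\Lam_1, \dots, \Lam_N$ form the commensurability classes $C_1, \dots, C_r$, and assume that $r \geq 2$. Put $P_c := P(C_c)$ and $T_c := \R^d/P_c$. Suppose that for each $c$ we are given a nonempty finite set $S_c \sbt P_c$. Choose a lattice $Q_c \sbt Q(C_c)$ such that the points of $S_c$ are distinct modulo $Q_c$.

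Let $D$ be the group of all families $\lam = (\lam_{c,s})$, where $1 \leq c \leq r$, $s \in S_c$ and $\lam_{c,s} \in Q_c$. The \emph{cluster} with parameters $(x,\lam) \in \R^d \times D$ is the family of points
\begin{equation}
\label{eqCluster}
x + \sum_{b=1}^r (s_b + \lam_{b,s_b}), \qquad (s_1, \dots, s_r) \in S_1 \times \dots \times S_r.
\end{equation}
It has $m := |S_1| \cdots |S_r|$ members.

If we fix the elements $s_b$ for all $b \neq c$, and let $s_c$ vary, then we get a \emph{row of type $c$} of the cluster. Let $V_c$ be the set of the indices $v = (c, (s_b)_{b \neq c})$ of these rows, and let $V$ be the union of the sets $V_c$. Thus $n_c = m/|S_c|$. For each $c$, the rows of type $c$ form a partition of the cluster. The row $v$ lies in a single coset of $P_c$, namely
\[
y_v(x,\lam) := x + \sum_{b \neq c} (s_b + \lam_{b,s_b}) + P_c \in T_c.
\]
The point of the construction is the following property:

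\smallskip
\noindent
\textup{(R)} \emph{A row of type $c$ consists of distinct points, and modulo $Q_c$ it coincides with a translate of $S_c$.}
\smallskip

The map $\ell_v(x,\lam) := y_v(x,\lam) - y_v(0,0)$ is a homomorphism from $\R^d \times D$ to $T_c$. Let $G$ denote the countable group $P_1 + \dots + P_r$.

\begin{lem}
\label{lemInf}
If $v \neq v'$, then $\ell_v$ takes infinitely many values on the set of those $(x,\lam) \in G \times D$ for which $\ell_{v'}(x,\lam) = 0$.
\end{lem}

\begin{proof}
Let $v = (c,(s_b))$ and $v' = (c',(s'_b))$. If $c \neq c'$, take $\lam = 0$ and let $x$ go through $P_{c'}$. Then $\ell_{v'}$ vanishes, while the values of $\ell_v$ form the image of $P_{c'}$ in $T_c$, which is infinite.

If $c = c'$, then $s_b \neq s'_b$ for some $b \neq c$. Let $\lam_{b,s_b}$ go through $Q_b$, and let $x$ and all the other components of $\lam$ be zero. Again $\ell_{v'}$ vanishes, and the values of $\ell_v$ form the image of $Q_b$ in $T_c$, which is infinite.
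\end{proof}

\subsection{Proof of Theorem \ref{thmPack}}
Suppose that $E$ packs with each $\Lam_i$ at level $k_i$. Then almost every coset of $P(C)$ contains at most $m(C)$ points of $E$, so $\mes E \leq m(C) \vol P(C)$. We have to show that the value \eqref{eqMin} is attained.

For each class $C_c$ choose a set $S_c \sbt P_c$ of size $m(C_c)$ as in the definition of this number. If $r=1$, we take $E = S_1 + F$, where $F$ is a fundamental parallelepiped of $P_1$.

Let $r \geq 2$. Let $K$ be the closure of the image of $\R^d \times D$ under the homomorphism $(\ell_v)_{v \in V}$. It is invariant under $\R^d$, and it satisfies \eqref{eqHyp} by Lemma \ref{lemInf}. Put
\[
X_0 := \{ (y_v(x,\lam))_{v \in V} : x \in \Q^d, \; \lam \in D \}.
\]
This is a countable dense subset of a coset $X$ of $K$. Theorem \ref{thmHyp} provides a packing $W \sbt X_0 \times \R^d$ of measure
\[
\kappa = \frac1m \min_c |S_c| \vol P_c.
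\]

For each $z \in X_0$ fix parameters $(x_z, \lam_z)$ which represent it. To the edge $e = (z,x)$ we assign the cluster with parameters $(x_z + x, \lam_z)$. The row $v$ of this cluster lies in the coset $e_v$. Let $E$ be the union of the clusters assigned to the edges of $W$.

Since $W$ is a packing, each coset of $P_c$ contains at most one row of type $c$ from all these clusters. By (R), it follows that all the points of all the clusters are distinct. It also follows that $E$ has at most $k_i$ points in each coset of $\Lam_i$, for every $\Lam_i \in C_c$. Finally, $E$ is the disjoint union of $m$ translates of each of the countably many sets $\{x : (z,x) \in W\}$. So $E$ is measurable and $\mes E = m \kappa$, which is the value \eqref{eqMin}.
\qed

\subsection{Proof of Theorem \ref{thmMain}}
Notice that condition \eqref{m4} is equivalent to the existence, for each class $C$, of a common transversal in $P(C)$ of the lattices from $C$.

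It is clear that \eqref{m1} implies \eqref{m2} and \eqref{m3}. If a set $E$ is as in \eqref{m2} or \eqref{m3}, then for almost every $x$ the set $(E-x) \cap P(C)$ is such a common transversal. So each of these conditions implies \eqref{m4}.

Now assume \eqref{m4}, and take $k_i = 1$ for all $i$. Then $m(C)$ is the index of any $\Lam \in C$ in $P(C)$, so $m(C) \vol P(C)$ is the common volume of the lattices. Theorem \ref{thmPack} gives a set $E_1$ of this measure which packs with each $\Lam_i$. Such a set must tile, so \eqref{m2} holds.

Next we prove \eqref{m3}. Let $S_c \sbt P_c$ be common transversals. If $r=1$, then the set $S_1 + F$ considered above is a common fundamental domain. Let $r \geq 2$. It suffices to find a common transversal of the lattices in the group $G$, and then to place a translate of it in each coset of $G$. By (R), it is enough to find clusters with parameters in $G \times D$ such that, for every $c$, each coset of $P_c$ in $G$ contains exactly one row of type $c$.

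We enumerate all these cosets, for all $c$, and choose the clusters one at a time. Let $t \in G/P_c$ be the first coset not yet occupied by a row of the corresponding type. Fix $v \in V_c$. The parameters in $G \times D$ which satisfy $y_v = t$ form a coset $Y$ of a subgroup. We must choose a point of $Y$ which avoids finitely many equations, of two kinds.

The equations of the first kind are $y_{v'} = t'$, where $v' \neq v$ and $t'$ is already occupied. By Lemma \ref{lemInf}, the function $y_{v'}$ takes infinitely many values on $Y$. The equations of the second kind are $y_{v'} - y_{v''} = 0$, where $v', v''$ are distinct indices of the same type. The left hand side depends only on $\lam$, and takes infinitely many values by Lemma \ref{lemInf}. Every $\lam \in D$ occurs in $Y$, so it takes infinitely many values on $Y$ as well. Hence each equation defines in $Y$ either the empty set or a coset of a subgroup of infinite index. By Neumann's lemma all the equations can be avoided. So the construction continues, and we obtain a common fundamental domain $E_2$.

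Finally we combine $E_1$ and $E_2$, as in \cite[Theorem 3]{Kol97}. Let $Z_0$ be the set of those $x$ for which some coset $x + \Lam_i$ does not meet $E_1$ exactly once. Then $Z := Z_0 + G$ is a $G$-invariant set of measure zero. The set $(E_1 \setminus Z) \cup (E_2 \cap Z)$ is a Lebesgue measurable common fundamental domain, and \eqref{m1} is established.
\qed

\section{Elementary packings and their fractional completion}
\label{secFrac}

In this section and the next two, we fix the data of Section \ref{subSet} and assume \eqref{eqHyp}.

\subsection{Projections and the defect}
Let $\sigma$ be the $K$-invariant measure on $X$ of total mass $\kappa$. For $v \in V_c$, the coordinate map $p_v : X \to T_c$ is onto. It carries $\sigma$ to the measure with the constant density
\[
a_c := \kappa / \vol P_c.
\]
By \eqref{eqKappa} we have $n_c a_c \leq 1$. We say that $c$ is \emph{tight} if $n_c a_c = 1$.

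All the functions on $\cE$ that we consider in this section and the next are bounded Borel functions, supported on a set $Z \times B$ where $Z$ is finite and $B$ is bounded. For such a function $\phi$ we define
\[
\pi_v \phi(t) := \sum_{e \,:\, e_v = t} \phi(e), \qquad L_c \phi(t) := \sum_{v \in V_c} \pi_v \phi(t).
\]
So $L_c \phi(t)$ is the weight of the vertex $t \in T_c$, and $W$ is a packing if and only if $L_c \1_W \leq 1$ for all $c$. We have $\int \pi_v \phi = \int \phi$. If $\phi$ is continuous, then so is $\pi_v \phi$.

We use the same notation for a continuous function $g$ on $X$. In this case we let $\pi_v g(t)$ be $a_c$ times the average of $g$ over the fiber $p_v^{-1}(t)$, which is a coset of $K_v$, and we let $L_c g := \sum_{v \in V_c} \pi_v g$. Thus $\pi_v g$ is continuous, and it is the density of the image of the measure $g \sigma$ under $p_v$.

Let $\cH_c$ be the family of the subgroups $H_{vv'} \sbt T_c$, where $v \in V_c$, $v' \in V$ and $v' \neq v$. For a function $h$ on $T_c$, and a function $\phi$ on $\cE$, we define
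\[
\|h\|_* := \max_{H \in \cH_c} \, \sup |A_H h|, \qquad
\|\phi\|_* := \max_c \max_{v \in V_c} \|a_c^{-1} \pi_v \phi\|_*.
\]
These are seminorms, and they are monotone on nonnegative functions.

\begin{definition}
The \emph{defect} of a function $\phi$ on $\cE$ is the number
\[
\Delta(\phi) := \max_c \max_{v \in V_c} \|1 - a_c^{-1} \pi_v \phi\|_*.
\]
The defect of a set $W$ is $\Delta(W) := \Delta(\1_W)$.
\end{definition}

It follows from the definitions that
\begin{equation}
\label{eqBasic}
|\Delta(\phi) - \Delta(\phi')| \leq \|\phi - \phi'\|_*, \qquad
\Big| \int \phi \Big| \leq \kappa \|\phi\|_*, \qquad
\Big| \kappa - \int \phi \Big| \leq \kappa \Delta(\phi).
\end{equation}

\subsection{Elementary sets}
By \eqref{eqHyp}, for each subgroup $H$ in each family $\cH_c$ we can choose a unit vector $\theta$ such that the image of the line $\R\theta$ lies in $H$. Let $\Theta$ be the finite set of these vectors. For $\xi \in \R^d$ put
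\[
[\xi] := \min_{\theta \in \Theta} |\xi \cdot \theta|.
\]
We call $\xi$ \emph{transversal} if $[\xi] > 0$. Notice that for any $R$, the set $\{\xi : [\xi] > R\}$ contains arbitrarily large balls.

A \emph{cell} is a bounded subset of $\R^d$ which is an intersection of finitely many open or closed half-spaces with transversal normals. A subset of $\cE$ is \emph{elementary} if it is a finite union of sets $\{z\} \times B$, where $B$ is a cell. The union can always be taken disjoint. The class of elementary sets is closed under finite unions, intersections, differences, and translations in the variable $x$. A \emph{step function} is a finite linear combination of indicators of elementary sets.

\begin{lem}
\label{lemElem}
Let $W$ be an elementary set.
\begin{enumerate-roman}
\item \label{e1} For any $\eta > 0$ there are an elementary set $U$ and a continuous function $\phi$ such that $\1_U \leq \phi \leq \1_W$ and $\|\1_W - \1_U\|_* < \eta$.
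\item \label{e2} Let $I \sbt [0,1)$ be a finite union of intervals, let $b \in \R$, and let $\xi$ be transversal. Then the set $W' := \{(z,x) \in W : \{\xi \cdot x + b\} \in I\}$ is elementary, and
\[
\big\| \1_{W'} - |I| \cdot \1_W \big\|_* \leq C / [\xi],
\]
where $C$ does not depend on $I$, $b$ or $\xi$.
\end{enumerate-roman}
\end{lem}

\begin{proof}
If $\theta$ is the vector chosen for $H$, then $A_H h = A_H h'$, where $h'(t) := \int_0^1 h(t + s\theta) \, ds$. We apply this to $h = \pi_v \psi$, where $\psi$ is a function supported on $W$. In this case $h'(t)$ is a sum of a bounded number of integrals of $\psi$ along unit segments. Hence
\begin{equation}
\label{eqLine}
\|\psi\|_* \leq C_W \sup_{z, x, \theta} \Big| \int_0^1 \psi(z, x + s\theta) \, ds \Big|,
\end{equation}
where $(z,x) \in \cE$ and $\theta \in \Theta$.

For \eqref{e1}, move each of the half-spaces defining the cells of $W$ inward by a small distance $\rho$. We get an elementary set $U$ whose closure lies in the interior of $W$, so a function $\phi$ as required exists. The set $W \setminus U$ is covered by a fixed number of slabs of width $\rho$ with fixed transversal normals. A line with direction $\theta \in \Theta$ meets each slab in a segment of length $O(\rho)$, so the claim follows from \eqref{eqLine}.

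For \eqref{e2}, observe that a segment meets a cell in an interval. Along this interval, $\1_{W'} - |I| \cdot \1_W$ coincides with a periodic function of mean zero, bounded by $1$, whose period is at most $1/[\xi]$. The claim again follows from \eqref{eqLine}.
\end{proof}

\subsection{The fractional completion}
The next lemma is the reason for measuring the defect by the seminorm $\|\cdot\|_*$. It says that a fractional packing with small defect can be completed to one with no defect, after it is multiplied by a factor slightly smaller than $1$. The completion is a function on $X$.

\begin{lem}
\label{lemComp}
There is a constant $C_0 \geq 1$ with the following property. Let $\phi \geq 0$ be a continuous function on $\cE$ with $L_c \phi \leq 1$ for all $c$. Let $0 < \del \leq 1$ satisfy
\begin{equation}
\label{eqSmall}
(1-\del) \, C_0 \, \Delta(\phi) \leq \del.
\end{equation}
Then there is a continuous function $g \geq 0$ on $X$ such that, for all $c$ and all $v \in V_c$,
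\begin{gather}
(1-\del) L_c \phi + L_c g \leq 1, \label{eqC1} \\
\| (1-\del) \pi_v \phi + \pi_v g - a_c \|_* = 0. \label{eqC2}
\end{gather}
\end{lem}

\begin{proof}
Write $\Delta = \Delta(\phi)$. For $v \in V_c$ put $h_v := 1 - a_c^{-1} \pi_v \phi$. This is a continuous function, and $\|h_v\|_* \leq \Delta$.

Let $M_v$ denote convolution with the Haar probability measure of $K_v$, acting on measures and on functions on $X$. These operators are commuting idempotents. For a continuous function $h$ on $T_v$ we have
\begin{equation}
\label{eqMA}
M_v (h \circ p_v) = h \circ p_v, \qquad M_{v'} (h \circ p_v) = (A_{H_{vv'}} h) \circ p_v \quad (v' \neq v).
\end{equation}

Let $\mu$ be the image of the measure $\phi(e) \, de$ under the map $(z,x) \mapsto z + x$ from $\cE$ to $X$, and let $\nu := \sigma - \mu$. The image of $\nu$ under $p_v$ has density $a_c h_v$. A $K_v$-invariant measure on $X$ is determined by its image under $p_v$, and therefore
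\[
M_v \nu = (h_v \circ p_v) \, \sigma.
\]
Now consider the measure
\[
\nu - \prod_{v \in V} (1 - M_v) \, \nu = \sum_{\emptyset \neq J \sbt V} (-1)^{|J|+1} \prod_{v \in J} M_v \, \nu.
\]
Each term on the right has a continuous density with respect to $\sigma$. If $|J| \geq 2$, then by \eqref{eqMA} this density is bounded by $\Delta$. The left hand side has the same image as $\nu$ under each $M_v$. Hence this measure is $g_0 \sigma$, where $g_0$ is a continuous function satisfying
\begin{equation}
\label{eqG0}
M_v g_0 = h_v \circ p_v, \qquad \Big| g_0 - \sum_{v \in V} h_v \circ p_v \Big| \leq 2^n \Delta.
\end{equation}

The functions $h_v$ may take large negative values, so $g_0$ has to be corrected. Define
\[
\bar h_c := \frac{1}{n_c} \sum_{v \in V_c} h_v = 1 - L_c \phi \quad \text{if $c$ is tight,}
\]
and $\bar h_c := 0$ otherwise. In both cases $\bar h_c \geq 0$ and $\|\bar h_c\|_* \leq \Delta$. For $v \in V_c$ put
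\[
b_v := \prod_{H \in \cH_c} (1 - A_H) \, (h_v - \bar h_c).
\]
Then $\|b_v\|_* = 0$, and if $c$ is tight then $\sum_{v \in V_c} b_v = 0$. The family $\cH_c$ has at most $n^2$ members, so by expanding the product we get
\begin{equation}
\label{eqB}
|h_v - b_v - \bar h_c| \leq 2^{n^2+1} \Delta.
\end{equation}

Let $g_1 := g_0 - \sum_{v} b_v \circ p_v$, and let $C_1 := 2^n + n 2^{n^2+1}$. From \eqref{eqG0}, \eqref{eqB} and $\bar h_c \geq 0$ it follows that $g_1 \geq -C_1 \Delta$. By \eqref{eqMA} and \eqref{eqG0} we have $M_v g_1 = (h_v - b_v) \circ p_v$, that is,
\begin{equation}
\label{eqG1}
\pi_v g_1 = a_c (h_v - b_v).
\end{equation}

We now define $g := \del + (1-\del) g_1$. We choose $C_0 \geq C_1$ such that $C_0 (1 - n_c a_c) \geq C_1$ for every $c$ which is not tight. Then \eqref{eqSmall} gives $g \geq 0$. By \eqref{eqG1},
\begin{equation}
\label{eqTot}
(1-\del) \pi_v \phi + \pi_v g = a_c - (1-\del) a_c b_v,
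\end{equation}
which proves \eqref{eqC2}. If $c$ is tight, then summing \eqref{eqTot} over $v \in V_c$ gives \eqref{eqC1} with equality. If $c$ is not tight, then \eqref{eqB} and \eqref{eqG1} yield $L_c g_1 \leq C_1 \Delta$. So in this case
\[
L_c g \leq \del n_c a_c + (1-\del) C_1 \Delta \leq \del,
\]
and \eqref{eqC1} follows since $L_c \phi \leq 1$.
\end{proof}

\subsection{Spreading the completion over many edges}
We next replace a function on $X$ by a step function on $\cE$ that has almost the same projections and gives small weight to each pair of vertices.

\begin{lem}
\label{lemSpread}
Let $W$ be an elementary set, let $g \geq 0$ be a continuous function on $X$, and let $\al, \eta > 0$. Then there is a step function $w \geq 0$ on $\cE$ such that:
\begin{enumerate-roman}
\item \label{s1} $|\pi_v w - \pi_v g| < \eta$ everywhere on $T_v$, for each $v$;
\item \label{s2} each edge in $\supp w$ has $n$ distinct vertices, and has at most one vertex in common with any edge of $W$;
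\item \label{s3} each pair of distinct vertices has weight at most $\al$ with respect to $w$.
\end{enumerate-roman}
\end{lem}

\begin{proof}
Choose a continuous function $\beta \geq 0$ on $\R^d$ with integral $1$, whose support is so small that it is mapped injectively into each torus $T_c$. Choose a finite set $Z \sbt X_0$ and a closed ball $B$, such that $W \sbt Z \times B$ and $\supp \beta \sbt B$.

Call a point $z \in X$ \emph{degenerate} if $z_v = z_{v'}$ for two distinct indices $v, v'$ from the same set $V_c$. Call $z$ \emph{linked} to a point $z'$ if there are indices $v \neq v'$ and $u, u'$, and a vector $y \in B - B$, such that $z_v + y = z'_u$ and $z_{v'} + y = z'_{u'}$. If two edges $(z,x)$ and $(z',x')$ with $x, x' \in B$ have two distinct vertices in common, then $z$ is linked to $z'$.

For a fixed $z'$, the points that are degenerate or linked to $z'$ form a closed set. We claim that its measure is zero. Indeed, fix the indices and consider a coset of $K_{v'}$. On this coset $z_{v'}$ is constant, so only finitely many vectors $y$ can occur, and either condition leaves only finitely many possible values for $z_v$. But $z_v$ is uniformly distributed over a coset of the infinite group $H_{vv'}$. The claim now follows from Fubini's theorem. As $\sigma$ has full support, this closed set is nowhere dense.

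Take a sequence which is equidistributed in $X$. We move its terms successively, the $j$'th term by a distance less than $1/j$, to points $z^{(j)} \in X_0$. We can ensure that $z^{(j)}$ is not degenerate, and is not linked to any earlier term or to any point of $Z$. The new sequence is still equidistributed. Its terms are distinct, because every point is linked to itself.

For a large integer $J$ define
\[
\psi(z^{(j)}, x) := \frac{\kappa}{J} \, g(z^{(j)} + x) \, \beta(x), \qquad 1 \leq j \leq J,
\]
and let $\psi = 0$ elsewhere on $\cE$. Then
\[
\pi_v \psi(t) = \frac{\kappa}{J} \sum_{j=1}^J F(t, z^{(j)}), \qquad F(t,z) := \sum_{x \,:\, z_v + x = t} g(z+x) \beta(x).
\]
The function $F$ is continuous on the compact space $T_v \times X$. So as $J \to \infty$, the function $\pi_v \psi$ converges uniformly to $\int F(\cdot, z) \, d\sigma(z)$. This limit equals $\pi_v g$. Indeed, both are continuous, and for each continuous function $h$ on $T_v$ the invariance of $\sigma$ gives
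\[
\iint h(t) F(t,z) \, dt \, d\sigma(z) = \iint h(z_v + x) g(z+x) \beta(x) \, dx \, d\sigma(z) = \int h(z_v) g(z) \, d\sigma(z).
\]
Hence $\psi$ satisfies \eqref{s1} for large $J$. It satisfies \eqref{s2} by the choice of the points $z^{(j)}$.

All the edges of $\supp \psi$ that contain a given pair of vertices have the same first coordinate $z^{(j)}$. By the choice of $\beta$ there are at most $n$ of them. Since $\max \psi = O(1/J)$, condition \eqref{s3} also holds for large $J$.

It remains to approximate $\psi$ uniformly by a step function $w$ with $0 \leq w \leq \psi$. For this we partition $\R^d$ into small parallelepipeds with transversal normals, and replace $\psi(z^{(j)}, \cdot)$ by its infimum on each of them.
\end{proof}

\section{Rounding a fractional packing}
\label{secRound}

The rounding has two stages. First we construct a random matching in a finite hypergraph. Then we replace the random choices by rapidly oscillating functions of the position.

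\subsection{Finite hypergraphs}
Corollary \ref{corPS} does not allow edges of large weight. The next lemma extends it to a hypergraph that already contains a matching, most of which we want to keep.

\begin{lem}
\label{lemFin}
Given $n$, $0 < \del \leq 1$ and $0 < \eta < 1$, there is $\al > 0$ with the following property. Consider a finite $n$-uniform hypergraph whose edges are divided into \emph{old} and \emph{new} ones, and let the new edges have weights $w(e) \geq 0$. Assume that:
\begin{enumerate-roman}
\item \label{f1} the old edges form a matching, and a new edge has at most one vertex in common with each old edge;
\item \label{f2} each vertex has weight at most $1$, and at most $\del$ if it lies in an old edge;
\item \label{f3} each pair of distinct vertices has weight at most $\al$.
\end{enumerate-roman}
Then there is a random matching $\cM$ which contains each old edge with probability $1-\del$, and each new edge $e$ with probability $(1-\eta) w(e)$.
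\end{lem}

\begin{proof}
Put $\eps := \eta/3$. We \emph{release} each old edge with probability $\del$, independently of the others. For a vertex $t$, let $\del_t := \del$ if $t$ lies in an old edge, and $\del_t := 1$ otherwise. Let $\chi_t := 0$ if $t$ lies in an old edge which is not released, and $\chi_t := 1/\del_t$ otherwise. Then $\Ex \chi_t = 1$. By \eqref{f1}, the variables $\chi_t$ that correspond to the vertices of one new edge are independent. So the random weights
\[
w_1(e) := w(e) \prod_{t \in e} \chi_t
\]
satisfy $\Ex w_1(e) = w(e)$ and $w_1(e) \leq \del^{-n} w(e)$.

The weight of a vertex $t$ with respect to $w_1$ is $\chi_t Y_t$, where
\[
Y_t := \sum_{e \ni t} w(e) \prod_{s \in e, \, s \neq t} \chi_s,
\]
and the sum is over new edges. By \eqref{f2} we have $\Ex Y_t \leq \del_t$. The terms of $Y_t$ given by two edges $e, e'$ are independent, unless some old edge meets both $e \setminus \{t\}$ and $e' \setminus \{t\}$. By \eqref{f1}, such an old edge does not contain $t$. For a fixed $e$, the old edges meeting $e \setminus \{t\}$ have at most $n^2$ vertices in total. So by \eqref{f3}, the edges $e'$ in question have total weight at most $n^2 \al$. Therefore the variance of $Y_t$ is at most $n^2 \al \del^{-2n}$.

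Call $t$ \emph{bad} if $Y_t > (1+\eps) \del_t$. By Chebyshev's inequality, this has probability at most $q := n^2 \al \del^{-2n-2} \eps^{-2}$. Let $w_2(e) := 0$ if $e$ contains a bad vertex, and $w_2(e) := w_1(e)/(1+\eps)$ otherwise. With respect to $w_2$, each vertex has weight at most $1$, and each pair has weight at most $\del^{-n} \al$. Moreover, if $\al$ is small enough then
\[
\Ex w_2(e) \geq \frac{1 - n q \del^{-n}}{1+\eps} \, w(e) \geq (1 - 2\eps) w(e).
\]

We may also assume $\al$ so small that Corollary \ref{corPS} applies to $w_2$ with the given $\eps$. Conditionally on the released edges, it gives a random matching of new edges with $w_2(e) > 0$. These edges are disjoint from the old edges that were not released, so we may add the latter to the matching. Each old edge is now present with probability $1-\del$. Each new edge is present with probability at least $(1-\eps)(1-2\eps) w(e) \geq (1-\eta) w(e)$. Deleting each new edge independently with a suitable probability, we obtain equality.
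\end{proof}

\subsection{From random matchings to elementary packings}

\begin{lem}
\label{lemReal}
Let $p$ be a step function on $\cE$ with values in $[0,1]$. Suppose that each finite subset of $\supp p$ contains a random packing, in which every edge $e$ of this subset appears with probability $p(e)$. Then for any elementary set $U$ and any $\eta > 0$ there is an elementary packing $W'$ such that
\begin{equation}
\label{eqReal}
\| \1_{W'} - p \|_* < \eta, \qquad \| (\1_{W'} - p) \1_U \|_* < \eta.
\end{equation}
\end{lem}

\begin{proof}
Let $\Om := \supp p$. This is an elementary set, contained in $Z \times \R^d$ for some finite set $Z$. Call two edges \emph{adjacent} if they have a common vertex. We first remove a small part of $\Om$, so that the connected components of the remaining part are finite. This is a version of the Rokhlin lemma.

If $(z,x)$ and $(z',x')$ are adjacent edges of $\Om$, then $x' - x$ belongs to a fixed finite set $\Gamma_0 \sbt \R^d$. Let $\gam_1, \dots, \gam_k$ be a basis of the free abelian group generated by $\Gamma_0$. (If $k=0$ then nothing is removed.) Fix $0 < \tau < 1/2$ such that $2 k \tau \|\1_\Om\|_* < \eta/4$.

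Consider the real $k \times k$ matrices $(\omega_{jl})$ which are invertible and satisfy
\begin{equation}
\label{eqTau}
\Big| \sum_{l} \omega_{jl} m_l \Big| < \tau \quad (1 \leq j \leq k) \qquad \text{whenever} \quad \sum_l m_l \gam_l \in \Gamma_0, \; m_l \in \Z.
\end{equation}
They form a nonempty open set. By Kronecker's theorem there are vectors $\xi_1, \dots, \xi_k$, with $[\xi_j]$ as large as we please, such that $\xi_j \cdot \gam_l \equiv \omega_{jl} \pmod 1$ for one of these matrices. Let
\[
\Om' := \big\{ (z,x) \in \Om : \tau \leq \{\xi_j \cdot x\} \leq 1 - \tau \text{ for all } j \big\}.
\]
By Lemma \ref{lemElem}\eqref{e2}, this set is elementary, and if the numbers $[\xi_j]$ are large then
\begin{equation}
\label{eqCut}
\| \1_{\Om \setminus \Om'} \|_* < \eta/2.
\end{equation}

Let $(z,x)$ and $(z',x')$ be adjacent edges of $\Om'$, and write $x' - x = \sum_l m_l \gam_l$. Then
\begin{equation}
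\label{eqPhase}
\{\xi_j \cdot x'\} - \{\xi_j \cdot x\} = \sum_l \omega_{jl} m_l.
\end{equation}
Indeed, the two sides differ by an integer, and by \eqref{eqTau} and the definition of $\Om'$ they differ by less than $1$. Summing along a path, we see that \eqref{eqPhase} holds for any two edges in the same component of $\Om'$. The left hand side is bounded and the matrix is invertible. So $x' - x$ belongs to a fixed finite set $\Gamma_1$, and the component of $(z,x)$ is contained in $Z \times (x + \Gamma_1)$.

For each component, let $x_*$ be the lexicographically least among the second coordinates of its edges. The \emph{shape} of the component is its translate by $-x_*$, with each edge labelled by the value of $p$ before the translation. Translating edges by the same vector does not affect the coincidences between their vertices. Hence the shape of the component of $(z,x) \in \Om'$, and the vector $x_* - x$, are determined by $z$ and by the values of the step function $p \1_{\Om'}$ at the points $(z', x + \gam)$, where $z' \in Z$ and $\gam \in \Gamma_1$. It follows that there are finitely many shapes, and that $\Om'$ can be partitioned into finitely many elementary sets $\Om_i$, on each of which $z$, the shape, and $x_* - x$ are constant. We may assume that $\1_U$ is constant on each $\Om_i$ as well.

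For each shape we fix a random packing as in the assumption of the lemma. We represent it as a function of a parameter $s \in [0,1)$ which is constant on each of finitely many intervals. Now take a transversal vector $\xi$. In each component of $\Om'$, select the packing given by the parameter $s = \{\xi \cdot x_*\}$, and let $W'$ be the set of all the selected edges. Different components have no common vertices, so $W'$ is a packing.

By the construction,
\[
W' \cap \Om_i = \{ (z,x) \in \Om_i : \{\xi \cdot x + b_i\} \in I_i \},
\]
where $b_i$ is a real number, and $I_i$ is a finite union of intervals whose total length is the value of $p$ on $\Om_i$. By Lemma \ref{lemElem}\eqref{e2}, the set $W'$ is elementary, and
\[
\sum_i \| (\1_{W'} - p) \1_{\Om_i} \|_* < \eta/2
\]
if $[\xi]$ is large enough. Together with \eqref{eqCut}, this gives both inequalities in \eqref{eqReal}.
\end{proof}

\section{Constructing a packing of maximal measure}
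\label{secIter}

\subsection{}
We now show that the defect of a packing can be made as small as we wish, at a cost that depends only on its present defect. Let $C_0$ be the constant from Lemma \ref{lemComp}.

\begin{prop}
\label{propStep}
Let $W$ be an elementary packing, and let $0 < \del \leq 1$ satisfy
\[
(1-\del) \, C_0 \, \Delta(W) < \del.
\]
Then for every $\eps > 0$ there is an elementary packing $W'$ such that
\[
\Delta(W') < \eps, \qquad \mes(W \setminus W') \leq (\del + \eps) \kappa.
\]
\end{prop}

\begin{proof}
Let $0 < \eta < \min\{1/2, \eps/5\}$. By Lemma \ref{lemElem}\eqref{e1} there are an elementary set $U$ and a continuous function $\phi$ with
\[
\1_U \leq \phi \leq \1_W, \qquad \|\1_W - \1_U\|_* < \eta.
\]
If $\eta$ is small enough, then by \eqref{eqBasic} the function $\phi$ satisfies \eqref{eqSmall}. Let $g$ be the function given by Lemma \ref{lemComp}, and let $\al$ be the number given by Lemma \ref{lemFin} for $n$, $\del$ and $\eta$.

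We apply Lemma \ref{lemSpread} to $W$ and $g$, with this $\al$ and with a very small error in its condition \eqref{s1}. Then we multiply the resulting function by a constant slightly smaller than $1$. By \eqref{eqC1}, the function $L_c g$ is bounded by $1 - (1-\del) L_c \phi$, and this bound is everywhere at least $\del$. So in this way we obtain a step function $w \geq 0$ which has properties \eqref{s2} and \eqref{s3} of Lemma \ref{lemSpread}, and satisfies
\begin{equation}
\label{eqW}
L_c w \leq 1 - (1-\del) L_c \phi, \qquad |\pi_v w - \pi_v g| \leq \eta a_c \quad (v \in V_c).
\end{equation}
Notice that $\supp w$ is disjoint from $W$, by property \eqref{s2}.

We have $L_c \phi = 1$ at each vertex of an edge from $U$. Hence $L_c w \leq \del$ at these vertices, while $L_c w \leq 1$ everywhere. Call the edges of $U$ old, and the edges of $\supp w$ new. Then every finite set of such edges satisfies the assumptions of Lemma \ref{lemFin}. Consequently Lemma \ref{lemReal} applies to the step function
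\[
p := (1-\del) \1_U + (1-\eta) w.
\]
Let $W'$ be the elementary packing that it provides.

By \eqref{eqC2}, \eqref{eqW} and the estimate $\|\phi - \1_U\|_* < \eta$, the function $(1-\del) \1_U + w$ has defect at most $2\eta$. In particular $\|w\|_* \leq 1 + 2\eta \leq 2$. So $\Delta(p) \leq 4\eta$, and by \eqref{eqReal} we get $\Delta(W') \leq 5\eta < \eps$.

The second inequality in \eqref{eqReal}, together with \eqref{eqBasic}, gives
\[
\mes(W' \cap U) \geq (1-\del) \mes U - \eta \kappa.
\]
Also $\mes(W \setminus U) \leq \eta \kappa$ and $\mes U \leq \kappa$. Therefore $\mes(W \setminus W') \leq (\del + 2\eta) \kappa$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thmHyp}}
Let $W_0$ be the empty packing. Proposition \ref{propStep} applies to it with $\del = 1$. We apply the proposition repeatedly, with $\del = 2^{-j}$ and $\eps = 2^{-j-1}/C_0$ at the $j$'th step. This gives elementary packings $W_j$ such that
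\[
C_0 \, \Delta(W_{j+1}) < 2^{-j-1}, \qquad \mes(W_j \setminus W_{j+1}) \leq 2^{1-j} \kappa \qquad (j \geq 0).
\]
The first inequality ensures that the proposition can be applied at the next step. By \eqref{eqBasic} it also implies that $\mes W_j \to \kappa$.

Let $W$ be the set of the edges that belong to $W_j$ for all sufficiently large $j$. Any two edges of $W$ lie in a common set $W_j$, so $W$ is a packing. For every $j$ we have
\[
\mes W \geq \mes W_j - \sum_{l \geq j} \mes(W_l \setminus W_{l+1}),
\]
and the right hand side tends to $\kappa$. Hence $\mes W = \kappa$. This proves Theorem \ref{thmHyp}, and completes the proofs of Theorems \ref{thmPack} and \ref{thmMain}.
\qed

\section{Three lattices with no bounded measurable common fundamental domain}
\label{secUnb}

In this section we prove Theorem \ref{thmUnb}. We denote the points of the plane by $(x,y)$, and write $T := \R/2\Z$.

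\subsection{}
The rational spans of the lattices \eqref{eqThree} are $\{(q + sq', q') : q, q' \in \Q\}$, with $s = 0$, $\al/2$ and $\al$ respectively. These are distinct, so the lattices are pairwise incommensurable. By Corollary \ref{corPair}, they have a measurable common fundamental domain.

To construct a bounded one, observe that the subgroup of $T$ generated by $1$ and $\al$ is isomorphic to $(\Z/2\Z) \times \Z$. So it has a homomorphism onto $\{1,-1\}$ which maps both generators to $-1$. Choosing a point in each coset of this subgroup, we obtain a partition $T = Y \cup Y'$ such that $Y + 1 = Y + \al = Y'$. Identify $T$ with $[0,2)$, and let
\[
E := \big( Y \times [0,1) \big) \cup \big( Y' \times [1,2) \big).
\]
This set is a fundamental domain of $\Lam_1$, since $Y$ and $Y'$ partition $T$. It is a fundamental domain of $\Lam_2$, since each of $Y$ and $Y'$ contains exactly one of any two points $x$, $x+1$. And it is a fundamental domain of $\Lam_3$, since $Y' + 1 + \al = Y'$.

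\subsection{}
Now let $E$ be a measurable set that tiles with the three lattices. Suppose to the contrary that $\int_E |y| \, dx \, dy < \infty$. For $y \in [0,1)$ consider the functions
\[
f_n(x) := \sum_{j \in \Z} \1_E(x + 2j, y + n), \qquad x \in T, \; n \in \Z.
\]
By Fubini's theorem, we can fix $y$ such that
\begin{equation}
\label{eqMom}
\sum_{n} (1 + |n|) \int_T f_n < \infty,
\end{equation}
and such that the three tiling conditions give, for almost every $x$,
\begin{gather}
\sum_n f_n(x) = 1, \label{eqT1} \\
\sum_n \big( f_{2n+1}(x + n\al) + f_{2n+1}(x + 1 + n\al) \big) = 1, \label{eqT2} \\
\sum_n f_n(x + n + n\al) = 1. \label{eqT3}
\end{gather}

For two functions $u, u'$ on $T$, we write $u \sim u'$ if there is an integer-valued function $h \in L^1(T)$ such that
\[
u(x) - u'(x) = h(x + \al) - h(x) \quad \text{a.e.}
\]
If $u \in L^1(T)$ is integer-valued, then a telescoping sum shows that $u(x + n\al) \sim u(x)$, with $\|h\|_1 \leq |n| \cdot \|u\|_1$. By \eqref{eqMom}, we may apply this term by term in \eqref{eqT2} and \eqref{eqT3}. Put $a := \sum_n f_{2n}$ and $b := \sum_n f_{2n+1}$. The three conditions then give
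\[
a(x) + b(x) = 1, \qquad b(x) + b(x+1) \sim 1, \qquad a(x) + b(x+1) \sim 1.
\]
Adding the first two relations and subtracting the third, we obtain $2b \sim 1$.

So there is an integer-valued measurable function $h$ such that $h(x + \al) - h(x)$ is odd a.e. The function $(-1)^{h}$ is then invariant under the rotation of $T$ by $2\al$. This rotation is ergodic, so the function is constant a.e. But it changes sign under the rotation by $\al$. This contradiction proves Theorem \ref{thmUnb}.
\qed

\subsection{Remark}
The obstruction in this example comes from the fact that the three lattices generate a group of rank only three. It does not apply to rotations of $\Z^2$. We do not know whether the set in Corollary \ref{corRot} can always be chosen bounded.

\end{document}
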